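\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\mH}{{\mathbb H}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\p}{\partial}
\newcommand{\dif}{{\mathrm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

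\begin{document}

\title[Tamed 3D Navier-Stokes Equation: A Short Proof]
{Tamed 3D Navier-Stokes Equation: A Short Proof of Existence,
Uniqueness and Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of R\"ockner and Zhang on the tamed 3D
Navier-Stokes equation in the whole space. There is a unique smooth solution, it obeys
explicit bounds in terms of the taming parameter, and it converges to any Leray-Hopf
solution that lies in a Serrin class or in $L^\infty_tL^3_x$. The proof rests on two
elementary one-sided inequalities and the contraction principle. It needs no
approximation scheme, no compactness and no parabolic singular integrals, and it yields
convergence in $L^2(\mR^3)$ at every time.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\mR^3)$.
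For an integer $m$, let $H^m$ be the Sobolev space with norm
$\|\bu\|_{H^m}:=\|(I-\Delta)^{m/2}\bu\|$. Let $\mH^m$ be the space of divergence free
vector fields in $H^m$, and put $\mH^\infty:=\cap_m\mH^m$.

With unit viscosity, the Navier-Stokes equation in $\mR^3$ reads
\begin{equation}\label{NS}
\p_t\bu=\Delta\bu-(\bu\cdot\nabla)\bu+\nabla p+\ff,\qquad \dv\bu=0,\qquad \bu(0)=\bu_0 .
\end{equation}
Leray \cite{Le} and Hopf \cite{Ho} constructed distributional solutions in
$L^\infty(0,T;\mH^0)\cap L^2(0,T;\mH^1)$ which attain $\bu_0$ in $L^2$ and satisfy the
energy inequality. These are the Leray-Hopf solutions. R\"ockner and Zhang \cite{RZ}
added a friction which acts only at speeds above $\sqrt N$, and studied the tamed equation
\begin{equation}\label{TNS}
\begin{gathered}
\p_t\bu=\Delta\bu-(\bu\cdot\nabla)\bu+\nabla p-g_N(|\bu|^2)\bu+\ff,\\
\dv\bu=0,\qquad \bu(0)=\bu_0 .
\end{gathered}
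\end{equation}
Here $N>0$, and $g_N$ is a smooth function on $[0,\infty)$ with
$$
g_N=0\ \text{ on }[0,N],\qquad g_N(r)=r-N-\tfrac12\ \text{ for }r\geq N+1,\qquad
0\leq g_N'\leq\kappa,
$$
where $\kappa$ is a fixed number independent of $N$. In particular,
\begin{equation}\label{g}
r-N-1\leq g_N(r)\leq\kappa r,\qquad r\geq0 .
\end{equation}
Constants $C$ may change from line to line. They depend only on $\kappa$ and on their
subscripts, if any.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{RZ}.

\begin{theorem}\label{main}
Let $\bu_0\in\mH^\infty$, and let $\ff\in C^\infty([0,\infty);\mH^m)$ for all $m\in\mN$.
For every $N>0$, equation \eqref{TNS} has a solution
$$
\bu_N\in C^\infty([0,\infty)\times\mR^3;\mR^3)\cap C([0,\infty);\mH^1),\qquad
p_N\in C^\infty([0,\infty)\times\mR^3;\mR).
$$
In this class $\bu_N$ is unique, and $p_N$ is unique up to a function of time.
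For every $T>0$ the following hold.
\begin{enumerate}
\item[$(1^\circ)$] We have
\begin{equation}\label{E0}
\sup_{t\leq T}\|\bu_N(t)\|^2+\int_0^T\|\nabla\bu_N\|^2\dif t
\leq 3\bigg(\|\bu_0\|^2+\Big[\int_0^T\|\ff\|\dif t\Big]^2\bigg).
\end{equation}
\item[$(2^\circ)$] We have
\begin{gather}
\sup_{t\leq T}\|\bu_N(t)\|_{H^1}^2+\int_0^T\|\nabla\bu_N\|_{H^1}^2\dif t
\leq C_{T,\bu_0,\ff}\,(1+N),\label{E1}\\
\sup_{t\leq T}\|\bu_N(t)\|_{H^2}^2\leq C'_{T,\bu_0,\ff}+C_{T,\bu_0,\ff}\,(1+N^2),\label{E2}
\end{gather}
where
\begin{align*}
C_{T,\bu_0,\ff}&:=C(1+T)\Big(\|\bu_0\|_{H^1}^2+\int_0^T\|\ff\|^2\dif t\Big),\\
C'_{T,\bu_0,\ff}&:=C\Big(\|\bu_0\|_{H^2}^2+\|\bu_0\|_{H^2}^6
+\sup_{t\leq T}\|\ff(t)\|^2+\int_0^T\|\p_t\ff\|^2\dif t\Big).
\end{align*}
\item[$(3^\circ)$] Let $\bu$ be a Leray-Hopf solution of \eqref{NS} on $[0,T]$ such that
$$
\bu\in L^q(0,T;L^r),\qquad \frac3r+\frac2q=1,\qquad 3\leq r\leq\infty .
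$$
The endpoint $L^\infty(0,T;L^3)$ is included. Then $\bu\in C([0,T];\mH^0)$ after a change
on a null set of times, $\bu_N(t)\to\bu(t)$ in $L^2(\mR^3)$ for every $t\in[0,T]$, and
$$
\lim_{N\to\infty}\int_0^T\!\!\int_{\mR^3}|\bu_N-\bu|^2\dif x\,\dif t=0 .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
The statement is stronger than \cite[Theorem 1.1]{RZ} in two respects. There the limit in
$(3^\circ)$ is taken over bounded domains, and $C_{T,\bu_0,\ff}$ contains an additional term
$\|\bu_0\|_{H^1}^4$.

It also corrects some lower order terms. In the arXiv version of \cite{RZ}, the integrals
on the left of \eqref{E0} and \eqref{E1} include $\int_0^T\|\bu_N\|^2\dif t$, and
$C'_{T,\bu_0,\ff}$ lacks the term $\|\bu_0\|_{H^2}^2$. Since
$\int_0^T\|\bu_N\|^2\dif t\leq T\sup_{t\leq T}\|\bu_N(t)\|^2$, Theorem \ref{main} gives the
first two inequalities in that form with $C(1+T)$ in place of $C$. It gives the third as
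printed when $\|\bu_0\|_{H^2}\geq1$.

Without such changes all three are false. Indeed, take $N=1$ and a smooth curve $\bz$ in
$\mH^\infty$. Then $\varepsilon\bz$ solves \eqref{TNS} with a force
$\varepsilon(\p_t\bz-\Delta\bz)+O(\varepsilon^2)$. Dividing by $\varepsilon^2$ and letting
$\varepsilon\to0$, we see that the printed inequalities would hold for $\bz$ and
$\ff=\p_t\bz-\Delta\bz$, with the fourth and sixth powers deleted. Let
$\phi_\lambda\in\mH^\infty$ have $\|\phi_\lambda\|=1$ and Fourier support in
$\{\lambda\leq|\xi|\leq2\lambda\}$. As $\lambda\to0$, the choice $\bz=\phi_\lambda$ in the
first inequality gives $1+T\leq C$, and $\bz=t\phi_\lambda$ in the second gives
$T^3\leq CT(1+T)$. Both fail for large $T$. The choice $\bz=e^{t\Delta}\phi_\lambda$, $T=1$
in the third gives $\|\phi_\lambda\|_{H^2}\leq C\|\phi_\lambda\|_{H^1}$, which fails for
large $\lambda$.
\end{remark}

\begin{remark}
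For $r>3$ the proof of $(3^\circ)$ gives the error bound
\begin{equation}\label{rate}
\sup_{t\leq T}\|\bu_N(t)-\bu(t)\|^2\leq
2\kappa\exp\Big(C_r\int_0^T\|\bu\|_{L^r}^q\dif t\Big)
\int_0^T\!\!\int_{\{|\bu|^2>N\}}|\bu|^4\dif x\,\dif t .
\end{equation}
\end{remark}

In \cite{RZ}, a solution is built by Galerkin approximation and compactness. Its smoothness
comes from parabolic singular integrals and a regularity theorem of Fabes, Jones and
Rivi\`ere \cite{FJR}. For $(3^\circ)$, a second compactness argument produces a suitable weak
solution, which is identified with $\bu$ by the uniqueness theorems of Prodi-Serrin and
Kozono-Sohr \cite{Pr,Se,KS} (see \cite{Ga}). Schenke \cite{Sc} extended the results to
magnetohydrodynamics. Strong $H^1$ solutions were later obtained from abstract variational
theories by Liu and R\"ockner \cite{LR} and by Agresti and Veraar \cite{AV}. Hajduk and
Robinson \cite{HR} gave short a priori estimates for power type damping on the torus, to be
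justified by Galerkin approximation. Zhang \cite{Zh1} obtained smooth solutions of a
stochastic version from a regularized equation and energy estimates of all orders. We know
of no earlier proof of $(3^\circ)$ that avoids compactness.

Our approach is organized around the two inequalities of Lemma \ref{key}. The first says
that the tamed operator is monotone in $L^2$ up to a linear term. Applied to two solutions,
it gives uniqueness. Applied to a solution and its translates in space and time, it gives
$(2^\circ)$. Since $H^2$ is an algebra, \eqref{E2} is all that is needed to continue the
smooth local solution given by the contraction principle. So we only ever estimate smooth
solutions of \eqref{TNS} itself, and no a priori estimate above $H^2$ is required. The
second inequality compares the tamed and untamed operators, and it reduces $(3^\circ)$ to
Gronwall's lemma. No uniqueness or regularity theorem for Leray-Hopf solutions is quoted.

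Several ingredients come from earlier work. The first inequality adapts to $g_N$ the
monotonicity of the convective Brinkman-Forchheimer operator, as presented by Gautam and
Mohan \cite[Section 2]{GM}; monotonicity of a tamed problem is also noted in
\cite[Example 17]{NM}. The idea of bounding the $H^2$ norm through $\p_t\bu$ is that of
\cite{RZ}; see also Kalantarov and Zelik \cite{KZ}. Zhang \cite{Zh2} used Picard iteration
for a different, nonlocal taming. The second inequality is the Prodi-Serrin energy argument
with one extra term. At the endpoint $r=3$ we follow the restarting strategy of Kozono and
Sohr \cite{KS}, and we reprove the part of the local $L^3$ theory of Kato \cite{Ka} and
Giga \cite{Gi} that it needs. What is new is the way these are combined, and the direct
proof of $(3^\circ)$.

Section 2 collects the standard tools and proves the two inequalities. Section 3 treats
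uniqueness, local existence and the a priori estimates. Section 4 compares \eqref{TNS} with
\eqref{NS}. The proof of Theorem \ref{main} is completed in Section 5.

\section{Preliminaries}

Let $P$ be the Leray projection, a Fourier multiplier which maps $H^m$ boundedly onto
$\mH^m$. We identify $\mH^{-1}$ with the dual of $\mH^1$. Besides the Sobolev inequalities,
we use the following textbook facts.

\begin{enumerate}[(F1)]
\item For $m\geq2$, the space $H^m\subset L^\infty$ is a Banach algebra. If $\Phi$ is smooth
and $\Phi(0)=0$, then $\bu\mapsto\Phi(\bu)$ is a $C^\infty$ map of $H^m$ into itself, and it
is Lipschitz on bounded sets. (This follows from Moser's estimates
\cite[Chapter 13, \S3]{Ta} and Taylor's formula.)

\item Let $m\geq0$, let $I=[s,s+\tau]$ with $\tau\leq1$, and put
$X^m:=C(I;\mH^m)\cap L^2(I;\mH^{m+1})$. For $\ba\in\mH^m$ and $\bh\in L^2(I;\mH^{m-1})$, the
solution
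$$
\bz(t)=e^{(t-s)\Delta}\ba+\int_s^te^{(t-\sigma)\Delta}\bh(\sigma)\dif\sigma
$$
of $\p_t\bz=\Delta\bz+\bh$, $\bz(s)=\ba$, belongs to $X^m$, and by Plancherel's theorem
$\|\bz\|_{X^m}\leq C(\|\ba\|_{H^m}+\|\bh\|_{L^2(I;H^{m-1})})$.

\item If $\bw\in L^2(I;\mH^1)$ and $\p_t\bw\in L^2(I;\mH^{-1})$ on a compact interval $I$,
then $\bw\in C(I;\mH^0)$, and $\|\bw\|^2$ is absolutely continuous with derivative
$2\la\p_t\bw,\bw\ra$ (see \cite[Chapter III, Lemma 1.2]{Te}).

\item Divergence free $C_0^\infty$ fields are dense in $\mH^1$. (The elements of $\mH^1$
with Fourier transform in $C_0^\infty(\mR^3\setminus\{0\})$ are dense. Each is the curl of a
Schwartz field, which can be cut off.)
\end{enumerate}

Put $g_\infty:=0$, so that $N=\infty$ stands for the Navier-Stokes equation. For
$N\in(0,\infty]$ define $A_N:\mH^1\to\mH^{-1}$ by
$$
A_N(\bu):=-\Delta\bu+P\big(\dv(\bu\otimes\bu)+G_N(\bu)\big),\qquad
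G_N(\bu):=g_N(|\bu|^2)\bu .
$$
Note that $\dv(\bu\otimes\bu)=(\bu\cdot\nabla)\bu$. The force $\ff$ is always that of
Theorem \ref{main}.

\begin{definition}
An $N$-solution on a compact interval $I$ is a field $\bu\in L^2(I;\mH^1)$ such that
$\p_t\bu\in L^2(I;\mH^{-1})$ and $\p_t\bu+A_N(\bu)=\ff$ for almost all $t$. It is called
regular if $\bu\in C^\infty(I;\mH^m)$ for all $m$.
\end{definition}

By (F3), an $N$-solution is continuous in $L^2$. By (F4), a distributional solution
$\bu\in L^2(I;\mH^1)$ of \eqref{TNS} or \eqref{NS} is an $N$-solution as soon as
\begin{equation}\label{crit}
\bu\otimes\bu\in L^2(I\times\mR^3)\quad\text{and}\quad G_N(\bu)\in L^2(I\times\mR^3).
\end{equation}

\begin{lemma}\label{key}
Let $\bu,\bv\in\mH^1$, and put $\bw:=\bu-\bv$ and $\bz:=(\bu+\bv)/2$. For $N<\infty$,
\begin{equation}\label{mono}
2\la A_N(\bu)-A_N(\bv),\bw\ra\geq\|\nabla\bw\|^2+\big\||\bz||\bw|\big\|^2-2(N+1)\|\bw\|^2 ,
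\end{equation}
and for $N\leq\infty$,
\begin{equation}\label{comp}
2\la A_N(\bu)-A_\infty(\bv),\bw\ra\geq\|\nabla\bw\|^2-\big\||\bv||\bw|\big\|^2
-2\kappa\int_{\{|\bv|^2>N\}}|\bv|^4\dif x .
\end{equation}
\end{lemma}

\begin{proof}
Since $\la(\bu\cdot\nabla)\bw,\bw\ra=\la(\bw\cdot\nabla)\bw,\bw\ra=0$, we have
$$
\la(\bu\cdot\nabla)\bu-(\bv\cdot\nabla)\bv,\bw\ra=\la(\bw\cdot\nabla)\bv,\bw\ra
=-\la(\bw\cdot\nabla)\bw,\by\ra
$$
both for $\by=\bv$ and for $\by=\bz=\bv+\bw/2$. By Young's inequality, for either choice,
\begin{equation}\label{conv}
2\la A_\infty(\bu)-A_\infty(\bv),\bw\ra\geq\|\nabla\bw\|^2-\big\||\by||\bw|\big\|^2 .
\end{equation}
Let $\alpha:=g_N(|\bu|^2)$ and $\beta:=g_N(|\bv|^2)$. For $N<\infty$ we have pointwise
\begin{align*}
2(\alpha\bu-\beta\bv)\cdot\bw&=(\alpha+\beta)|\bw|^2+(\alpha-\beta)(|\bu|^2-|\bv|^2)\\
&\geq2(|\bz|^2-N-1)|\bw|^2 ,
\end{align*}
because $g_N$ is nondecreasing, \eqref{g} holds, and $|\bu|^2+|\bv|^2\geq2|\bz|^2$.
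Integrating and adding \eqref{conv} with $\by=\bz$ gives \eqref{mono}.

Next, $\alpha\bu\cdot\bw\geq\alpha|\bu|(|\bu|-|\bv|)$. The right side can be negative only
where $N<|\bu|^2<|\bv|^2$, and there it is at least $-\kappa|\bv|^4$ by \eqref{g}. With
\eqref{conv} for $\by=\bv$, this gives \eqref{comp}.
\end{proof}

\section{Uniqueness, Local Existence and A Priori Estimates}

In this section $N<\infty$ is fixed, and $M:=N+1$.

\begin{proposition}\label{uniq}
Two $N$-solutions on $I$ with the same initial value coincide.
\end{proposition}

\begin{proof}
By (F3) and \eqref{mono}, their difference satisfies
$\frac{\dif}{\dif t}\|\bw\|^2\leq2M\|\bw\|^2$.
\end{proof}

\begin{proposition}\label{local}
Given $T,R>0$, there is $\tau\in(0,1]$ with the following property. For all $s\in[0,T]$ and
all $\ba\in\mH^\infty$ with $\|\ba\|_{H^2}\leq R$, there is a regular $N$-solution on
$I=[s,s+\tau]$ with $\bu(s)=\ba$.
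\end{proposition}

\begin{proof}
By (F1), for $m\geq2$ the map $F(\bu):=P(\dv(\bu\otimes\bu)+G_N(\bu))$ from $\mH^m$ to
$\mH^{m-1}$ is smooth, and Lipschitz on bounded sets. Let $\Psi(\bu)$ be the field given by
(F2) with $\bh=\ff-F(\bu)$. Then $\|\Psi(0)\|_{X^2}\leq R_1$, where $R_1$ depends only on
$R$ and $\|\ff\|_{L^2(0,T+1;H^1)}$. On the ball of radius $2R_1$ in $X^2$,
$$
\|\Psi(\bu)-\Psi(\bv)\|_{X^2}\leq C\|F(\bu)-F(\bv)\|_{L^2(I;H^1)}
\leq L\tau^{1/2}\|\bu-\bv\|_{X^2},
$$
where $L$ depends only on $g_N$ and $R_1$. If $L\tau^{1/2}\leq\frac12$, then $\Psi$ is a
contraction of this ball. Let $\bu$ be its fixed point.

Suppose that $\bu\in X^m$ for some $m\geq2$. By (F1), $G_N(\bu)$ is bounded in $H^m$ and
$\|(\bu\cdot\nabla)\bu\|_{H^m}\leq C_m\|\bu\|_{H^m}\|\bu\|_{H^{m+1}}$. Hence
$F(\bu)\in L^2(I;\mH^m)$, and (F2) gives $\bu\in X^{m+1}$. Thus $\bu\in C(I;\mH^m)$ for all
$m$. Finally, if $\bu\in C^k(I;\mH^m)$ for all $m$, then so is
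$\p_t\bu=\Delta\bu-F(\bu)+\ff$. By induction on $k$, the solution is regular.
\end{proof}

\begin{proposition}\label{apriori}
A regular $N$-solution $\bu$ on $[0,T]$ with $\bu(0)=\bu_0$ satisfies \eqref{E0},
\eqref{E1} and \eqref{E2}.
\end{proposition}

\begin{proof}
Set
$$
E(t):=\|\bu_0\|+\int_0^t\|\ff\|\dif s,\qquad
K:=(1+T)\Big(\|\bu_0\|_{H^1}^2+\int_0^T\|\ff\|^2\dif t\Big),
$$
so that $E(T)^2\leq2K$.

\emph{Step 1: the energy.} Let $D:=\|\nabla\bu\|^2+\int g_N(|\bu|^2)|\bu|^2\dif x$. Testing
the equation with $\bu$ gives $\frac{\dif}{\dif t}\|\bu\|^2+2D\leq2\|\ff\|\|\bu\|$. Hence
$\|\bu(t)\|\leq E(t)$, and then
\begin{equation}\label{energy}
\|\bu(t)\|^2+2\int_0^tD\,\dif s\leq\|\bu_0\|^2+2\int_0^tE'E\,\dif s=E(t)^2\leq 2K .
\end{equation}
This implies \eqref{E0}.

\emph{Step 2: translates.} Let $\p$ be any of $\p_t,\p_1,\p_2,\p_3$. Apply \eqref{mono} to
$\bu$ and its translate by $h$ in the corresponding variable, divide by $h^2$, and let
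$h\to0$. Since $A_N$ commutes with translations and $A_N(\bu)=\ff-\p_t\bu$, we obtain
\begin{equation}\label{diff}
\|\nabla\p\bu\|^2+\big\||\bu||\p\bu|\big\|^2
\leq2M\|\p\bu\|^2+2\la\p(\ff-\p_t\bu),\p\bu\ra .
\end{equation}

\emph{Step 3: space derivatives.} Summing \eqref{diff} over $\p_1,\p_2,\p_3$ gives
\begin{equation}\label{space}
\|\Delta\bu\|^2\leq2M\|\nabla\bu\|^2+2\la\p_t\bu-\ff,\Delta\bu\ra .
\end{equation}
As $2\la\p_t\bu,\Delta\bu\ra=-\frac{\dif}{\dif t}\|\nabla\bu\|^2$, it follows that
$$
\frac{\dif}{\dif t}\|\nabla\bu\|^2+\frac12\|\Delta\bu\|^2\leq2MD+2\|\ff\|^2 .
$$
Integrating and using \eqref{energy} proves \eqref{E1}.

\emph{Step 4: the time derivative.} Let
$Q:=\|\nabla\p_t\bu\|^2+\big\||\bu||\p_t\bu|\big\|^2$. Since $M\geq1$, inequality
\eqref{diff} with $\p=\p_t$ gives
\begin{equation}\label{time}
\frac{\dif}{\dif t}\|\p_t\bu\|^2+Q\leq3M\|\p_t\bu\|^2+\|\p_t\ff\|^2 .
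\end{equation}
By \eqref{g} we have $\|g_N(|\bu|^2)\|^2\leq\kappa D$. Therefore
$$
|\la A_N(\bu),\p_t\bu\ra|\leq\|\nabla\bu\|\|\nabla\p_t\bu\|
+\big(\|\nabla\bu\|+\|g_N(|\bu|^2)\|\big)\big\||\bu||\p_t\bu|\big\|\leq C\sqrt{DQ}.
$$
From $\|\p_t\bu\|^2=\la\ff-A_N(\bu),\p_t\bu\ra$ we get
$\|\p_t\bu\|^2\leq\|\ff\|^2+C\sqrt{DQ}$. We insert this on the right of \eqref{time} and
absorb $Q$ by Young's inequality:
$$
\frac{\dif}{\dif t}\|\p_t\bu\|^2\leq CM^2D+3M\|\ff\|^2+\|\p_t\ff\|^2 .
$$
The equation at $t=0$ gives
$\|\p_t\bu(0)\|\leq\|\ff(0)\|+C(\|\bu_0\|_{H^2}+\|\bu_0\|_{H^2}^3)$. So, by \eqref{energy},
\begin{equation}\label{ut}
\sup_{t\leq T}\|\p_t\bu(t)\|^2\leq C'_{T,\bu_0,\ff}+CM^2K .
\end{equation}
Finally, \eqref{space} implies
$\|\Delta\bu\|^2\leq4M\|\nabla\bu\|^2+4\|\p_t\bu-\ff\|^2$. Together with \eqref{E1},
\eqref{ut} and $M^2\leq2(1+N^2)$, this proves \eqref{E2}.
\end{proof}

\section{Comparison with the Navier-Stokes Equation}

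For $3\leq r\leq\infty$, the H\"older and Sobolev inequalities give
\begin{equation}\label{prod}
\big\||\bv||\bw|\big\|\leq C_r\|\bv\|_{L^r}\|\bw\|^{1-3/r}\|\nabla\bw\|^{3/r}.
\end{equation}
If $r>3$ and $3/r+2/q=1$, Young's inequality turns this into
\begin{equation}\label{prod2}
\big\||\bv||\bw|\big\|^2\leq\|\nabla\bw\|^2+C_r\|\bv\|_{L^r}^q\|\bw\|^2 .
\end{equation}

\begin{lemma}\label{stab}
Let $3<r\leq\infty$ and $3/r+2/q=1$. Let $\bv\in L^q(I;L^r)$ be an $\infty$-solution on
$I=[s,s']$, and let $\bu$ be an $N$-solution on $I$ for some $N\in(0,\infty]$. Then
$\bw:=\bu-\bv$ satisfies
$$
\sup_{t\in I}\|\bw(t)\|^2\leq
\Big(\|\bw(s)\|^2+2\kappa\int_I\int_{\{|\bv|^2>N\}}|\bv|^4\dif x\,\dif t\Big)
\exp\Big(C_r\int_I\|\bv\|_{L^r}^q\dif t\Big).
$$
\end{lemma}

\begin{proof}
By (F3), \eqref{comp} and \eqref{prod2},
$$
\frac{\dif}{\dif t}\|\bw\|^2\leq C_r\|\bv\|_{L^r}^q\|\bw\|^2
+2\kappa\int_{\{|\bv|^2>N\}}|\bv|^4\dif x .
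$$
Now apply Gronwall's lemma.
\end{proof}

The next lemma is needed only for the endpoint $r=3$.

\begin{lemma}\label{restart}
Let $\bv$ be an $\infty$-solution on $[s,T]$, where $s<T$, and suppose that
$\bv(s)\in L^3$. Then $\bv\in L^8(s,s+\delta;L^4)$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Let $I:=[s,s+\delta]$ with $\delta\leq\min(1,T-s)$, and let $Y:=L^8(I;L^4)$. Put
\begin{align*}
\by(t)&:=e^{(t-s)\Delta}\bv(s)+\int_s^te^{(t-\sigma)\Delta}\ff(\sigma)\dif\sigma,\\
B(\bz,\bz')(t)&:=\int_s^te^{(t-\sigma)\Delta}P\dv(\bz\otimes\bz')(\sigma)\dif\sigma .
\end{align*}
We have $\|e^{t\Delta}\ba\|_{L^4}\leq Ct^{-3/8}\|\ba\|$ and
$\|e^{t\Delta}\ba\|_{L^4}\leq\|\ba\|_{L^4}$. So the sublinear map which sends $\ba$ to the
function $t\mapsto\|e^{t\Delta}\ba\|_{L^4}$ is of weak types $(2,8/3)$ and $(4,\infty)$. By
Marcinkiewicz interpolation \cite[Appendix B]{St}, it maps $L^3(\mR^3)$ into
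$L^8(0,\infty)$. The second term of $\by$ is bounded in $H^1\subset L^4$. Hence $\by\in Y$,
and $\|\by\|_Y\to0$ as $\delta\to0$.

The inequality $\|\ba\|_{L^4}\leq C\|\ba\|^{1/4}\|\nabla\ba\|^{3/4}$ and Plancherel's
theorem give
$$
\|e^{t\Delta}P\dv(\bz\otimes\bz')\|_{L^4}\leq Ct^{-7/8}\|\bz\otimes\bz'\|
\leq Ct^{-7/8}\|\bz\|_{L^4}\|\bz'\|_{L^4}.
$$
By the Hardy-Littlewood-Sobolev inequality \cite[Chapter V]{St}, convolution with
$|t|^{-7/8}$ is bounded from $L^4(\mR)$ to $L^8(\mR)$. Thus
$\|B(\bz,\bz')\|_Y\leq C_0\|\bz\|_Y\|\bz'\|_Y$, with $C_0$ independent of $\delta$.

Choose $\delta$ with $4C_0\|\by\|_Y<1$. Then $\bz\mapsto\by-B(\bz,\bz)$ is a contraction of
the ball of radius $2\|\by\|_Y$ in $Y$. Its fixed point $\bz$ has
$\bz\otimes\bz\in L^2(I\times\mR^3)$. By (F2) with $m=0$, it is an $\infty$-solution on $I$
with $\bz(s)=\bv(s)$. Lemma \ref{stab}, applied to $\bz$ and $\bv$ with $N=\infty$ and
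$(q,r)=(8,4)$, shows that $\bv=\bz$ on $I$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\emph{Existence, $(1^\circ)$ and $(2^\circ)$.} Fix $T>0$. Let $R^2$ exceed both
$\|\bu_0\|_{H^2}^2$ and the right side of \eqref{E2}, and take $\tau$ from Proposition
\ref{local}. There is a regular $N$-solution on $[0,\tau]$ starting from $\bu_0$. Suppose
that it has been extended to $[0,s]$, where $\tau\leq s\leq T$. By Proposition
\ref{apriori} its $H^2$ norm is at most $R$ there, so we may restart at time $s-\tau/2$.
By Proposition \ref{uniq} the two solutions agree on their overlap, and we get a regular
solution on $[0,s+\tau/2]$. Finitely many steps reach $T$.

As $T$ is arbitrary, we obtain $\bu_N\in C^\infty([0,\infty);\mH^m)$ for all $m$. It is
smooth in $(t,x)$ by Sobolev embedding, and it satisfies $(1^\circ)$ and $(2^\circ)$ by
Proposition \ref{apriori}. The field
$\bh:=(I-P)\big((\bu_N\cdot\nabla)\bu_N+G_N(\bu_N)\big)$ is smooth and curl free. Hence
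$$
p_N(t,x):=\int_0^1\bh(t,\theta x)\cdot x\,\dif\theta
$$
is smooth with $\nabla p_N=\bh$, and $(\bu_N,p_N)$ solves \eqref{TNS}.

\medskip
\emph{Uniqueness.} A solution in $C([0,\infty);\mH^1)$ satisfies \eqref{crit} on compact
intervals, because $H^1\subset L^4\cap L^6$. By Proposition \ref{uniq} it equals $\bu_N$.
The equation then determines the gradient of the pressure.

\medskip
\emph{Proof of $(3^\circ)$.} Take $\bv=\bw=\bu$ in \eqref{prod2} if $r>3$, or in
\eqref{prod} if $r=3$. This shows that $\bu\in L^4((0,T)\times\mR^3)$. By \eqref{crit},
$\bu$ is an $\infty$-solution, so $\bu\in C([0,T];\mH^0)$ and $\bu(0)=\bu_0$. Moreover,
\begin{equation}\label{tail}
\lim_{N\to\infty}\int_0^T\!\!\int_{\{|\bu|^2>N\}}|\bu|^4\dif x\,\dif t=0 .
\end{equation}
By \eqref{E0} and dominated convergence, it is enough to prove that $\bu_N(t)\to\bu(t)$ in
$L^2$ for every $t\in[0,T]$. If $r>3$, Lemma \ref{stab} gives \eqref{rate}, and
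\eqref{tail} finishes the proof.

Let $r=3$. By continuity in $L^2$ and Fatou's lemma, $\bu(t)\in L^3$ for every $t$. Set
$$
S:=\sup\{s\in[0,T]:\ \bu_N(t)\to\bu(t)\text{ in $L^2$ for all }t\leq s\}.
$$
We first show that $\bu_N(S)\to\bu(S)$. This is clear if $S=0$, so let $S>0$. Fix
$\phi\in\mH^2$ and put $\bw:=\bu_N-\phi$. By \eqref{comp} with $\bv=\phi$,
$$
\frac{\dif}{\dif t}\|\bw\|^2\leq2\|\ff-A_\infty(\phi)\|\|\bw\|
+\|\phi\|_{L^\infty}^2\|\bw\|^2+2\kappa\|\phi\|_{L^4}^4 .
$$
By \eqref{E0}, the right side is bounded on $[0,T]$ by a number $L$ independent of $N$.
Hence, for $t<S$,
$$
\limsup_{N\to\infty}\|\bu_N(S)-\phi\|^2\leq\|\bu(t)-\phi\|^2+L(S-t).
$$
Letting $t\uparrow S$ and using the triangle inequality, we get
$$
\limsup_{N\to\infty}\|\bu_N(S)-\bu(S)\|\leq2\|\bu(S)-\phi\| .
$$
Since $\mH^2$ is dense in $\mH^0$, it follows that $\bu_N(S)\to\bu(S)$.

Suppose that $S<T$. By Lemma \ref{restart}, $\bu\in L^8(S,S+\delta;L^4)$ for some
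$\delta>0$. Lemma \ref{stab} on $[S,S+\delta]$ and \eqref{tail} then extend the convergence
to this interval, which contradicts the definition of $S$. So $S=T$, and the convergence
holds for every $t\in[0,T]$. \qed

\end{document}
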